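\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setup}[Theorem]{The Weil descent of a regular extension}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\CL}{\mathcal L}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Claim}[1]{\par\smallskip\noindent\underline{Claim #1.}\ }
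\newcommand{\ClaimProof}{\par\noindent\textit{Proof.}\ }
\newcommand{\ClaimEnd}{\hfill$\diamond$\par\smallskip}

\begin{document}
\title{Differential Largeness Does Not Descend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential largeness is known to go up along algebraic extensions. It is shown
that there is no other constraint on finite extensions: every large field of
characteristic $0$ and infinite transcendence degree carries commuting derivations
whose differentially large finite extensions form any prescribed upward closed
class. In particular the converse of Singer's theorem on closed ordered
differential fields is false. Differentially closed fields have real forms of
continuum many elementary types, and in one of them the integers are Diophantine.
For endomorphisms in place of derivations, every difference large field is shown to
be algebraically closed.
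\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
In 1978, Michael Singer proved that $K(i)$ is differentially closed whenever $K$ is
a closed ordered differential field, cf.\ \cite{Sin78a,Sin78b}. This is a
differential counterpart of one half of the Artin--Schreier theorem. The other half
would say that a differential subfield of index $2$ in a differentially closed field
is a closed ordered differential field. We call such a subfield a \textit{real
form}.

Singer's theorem is an instance of a going-up principle. Pop showed that largeness
of fields passes to algebraic extensions \cite{Pop96}. Le\'on S\'anchez and Tressl
introduced \textit{differentially large} fields and proved the same for them
\cite{LST18}. The algebraically closed differentially large fields are the
differentially closed fields, and the real closed ones are the closed ordered
differential fields.

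Whether largeness also goes down along finite extensions is one of the problems
collected by Bary-Soroker and Fehm in \cite{BF13}. Srinivasan answered it in the
negative with a specially constructed field \cite{Sri19}. Her example leaves the
differential problem untouched: if $K$ is already large as a field, say $K=\R$ or
$K=\Q_p$, and a finite extension of $K$ is differentially large, must $K$ be
differentially large? We know of no earlier treatment of this question. Our first
main result determines all the patterns that can occur. Fields have characteristic
$0$ throughout, and $m\geq 1$ is fixed.

\medskip\noindent
\textbf{Theorem A.} (see \ref{patterns})
Let $F$ be a large field of infinite transcendence degree and let $\CL$ be any set
of finite extensions of $F$. There are commuting derivations
$\delta_1,\dots,\delta_m$ of $F$ such that an algebraic extension $M$ of $F$ is
differentially large if and only if some member of $\CL$ embeds into $M$ over $F$.

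\medskip
The assumption on the transcendence degree is necessary unless $\CL$ is empty, see
\ref{necessary}. The case $\CL=\{F\}$, $m=1$ is the expansion theorem of
\cite{LST23}. If $\CL$ consists of all proper finite extensions, we obtain a
differential field that is not differentially large although each of its proper
algebraic extensions is. Thus going down fails over every large field of infinite
transcendence degree that is not algebraically closed. These differential fields
have their algebraic closure as a minimal differential closure, and they lie outside
the class of examples given in \cite{Sin78a,LST18}.

Closed ordered differential fields have a complete and decidable theory
\cite{Sin78b}, so one might hope that real forms can at least be classified. They
turn out to be as complicated as possible.

\medskip\noindent
\textbf{Theorem B.} (see \ref{coding} and \ref{realforms})
For every $S\subseteq\Q^\times$ there are commuting derivations
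$\delta_1,\dots,\delta_m$ of $\R$ which make $\C$ differentially closed and satisfy
\[
S=\{c\in\R^\times\mid \delta_1c=0\text{ and }(1+x)\,\delta_1x=cx
\text{ has a nonzero solution in }\R\}.
\]
The theory of real forms is undecidable and has $2^{\aleph_0}$ completions. Every
structure in a countable relational language is definable in some real form.

\medskip
To solve a system over a finite extension $L$ of $K$, we adjoin to $K$ a generic
point of its differential Weil descent. The idea of using Weil restrictions to add
points over $L$ while keeping a fixed curve from acquiring points over $K$ is due to
Srinivasan \cite{Sri19}. In our situation this alone is not enough. The underlying
field is prescribed, so we must also pass to algebraic extensions over which we have
no control, such as real closures. We therefore replace the curve by differential
equations whose solutions can be located inside the whole algebraic closure of a
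compositum. They are variants of the equation $x'=x/(1+x)$ from the proofs that
differential closures need not be minimal \cite{Ros74,Kol74,She73}, and are studied
in \S\ref{special}. Coding by families of such equations goes back to Shelah
\cite{She73}; see also \cite{MM17}. The construction is carried out in
\S\ref{construction} and applied to real forms in \S\ref{real}.

There is a parallel notion for fields with endomorphisms, \textit{difference
largeness}, due to Cousins \cite{Cou19}. Mohamed uses it in his uniform companion
for fields with free operators, and records that the only known examples are the
models of $\mathrm{ACFA}_{0,t}$, see \cite[\S2.3]{Moh23}. A short argument with Weil
restriction explains this.

\medskip\noindent
\textbf{Theorem C.} (see \ref{difference})
A difference large field with at least one endomorphism is algebraically closed.

\medskip\noindent
\textbf{Outlook.}
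Theorem B excludes a classification of all real forms. It says nothing about those
with a tame theory, and we do not know which real forms have NIP.

\section{Large Fields and Weil Descent}\label{prelim}

\noindent
This section collects the results we quote and describes the field extensions from
which the construction is assembled.

\smallskip\noindent
\textbf{Convention.}
A differential field has commuting derivations $\delta_1,\dots,\delta_m$. They
extend uniquely to algebraic extensions, which always carry these extensions. Any
isomorphism of algebraic extensions that extends a differential isomorphism is
therefore differential. We write $\Gal(K)$ for the group of automorphisms of
$K^\alg$ over $K$, and e.c.\ for existentially closed.

\begin{Definition}\label{deflarge}
A field $F$ is \textbf{large} if every curve over $F$ with a smooth $F$-point has
infinitely many $F$-points \cite{Pop96}. A differential field $L$ is
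\textbf{differentially large} if it is large and the following holds: whenever $L$
is e.c.\ as a field in a differential field extension $N$, it is e.c.\ in $N$ as a
differential field \cite[\S5]{LST18}.
\end{Definition}

\begin{Fact}\label{facts}\
\begin{enumerate}[(i)]
\item \textup{\cite[Proposition 1.2]{Pop96}}
An algebraic extension of a large field is large.
\item \textup{\cite[\S6]{LST18}}
An algebraic extension of a differentially large field is differentially large, and
the algebraic closure is differentially closed.
\item \textup{\cite{Tre02}, \cite[\S4]{LST18}}
A differentially finitely generated extension of a differential field $L$ has the
form $A_0(T)$, where $A_0$ is finitely generated over $L$ as a field and $T$ is a
countable set that is algebraically independent over $A_0$.
\end{enumerate}
\end{Fact}

The next lemma is a case of Fehm's embedding theorem \cite{Feh11}. It allows us to
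work inside a given large field, as is done in \cite{LST23}. We include a proof of
the form we need.

\begin{Lemma}\label{embed}
Let $F$ be large and let $K$ be a subfield with $\trdeg(F/K)$ infinite. If $X$ is a
smooth integral affine $K$-variety with $X(F)\neq\emptyset$, then $K(X)$ embeds into
$F$ over $K$.
\end{Lemma}

\begin{proof}
Let $d=\dim X$, $x\in X(F)$ and $K_1=K(x)$. Choose an open neighbourhood $V$ of $x$
in $X_{K_1}$ and an \'etale $K_1$-morphism $\pi:V\to\A^d$ with $\pi(x)=0$. Take
$a,b\in F^d$ whose $2d$ coordinates are algebraically independent over $K_1$. The
$F$-scheme
\[
\{(y,z,s)\in V\times V\times\A^1\mid \pi(y)=sa,\ \pi(z)=sb\}
\]
is \'etale over $\A^1$ and has the $F$-point $(x,x,0)$. As $F$ is large, it has an
$F$-point $(y,z,s)$ with $s\neq0$.

Since $K_1(a)^\alg\cap K_1(b)^\alg=K_1^\alg$, the element $s$ is algebraic over
$K_1$ or transcendental over one of $K_1(a)$, $K_1(b)$. In either case one of the
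two tuples, say $a$, is algebraically independent over $K_1(s)$. Then so is
$\pi(y)=sa$. Hence $\trdeg(K(y)/K)=d$, and $y$ is a generic point of $X$ over $K$.
\end{proof}

\begin{Setup}\label{weil}
Let $L/K$ be a finite extension of differential fields and let $A$ be a differential
field extension of $L$ that is regular over $L$. Let $W$ be the Weil descent from
$L$ to $K$, i.e., the left adjoint of $-\otimes_KL$ on algebras. By
\cite[\S3]{LST18} there are unique commuting derivations on $W(A)$ that make it a
differential $K$-algebra and make the unit $A\to W(A)\otimes_KL$ differential.

For $\sigma\in\Hom_K(L,K^\alg)$ let $j_\sigma:A\to W(A)\otimes_KK^\alg$ be the unit
followed by $\mathrm{id}\otimes\sigma$. These maps are differential. By the
classical splitting of the Weil descent \cite[\S1.3]{Wei82} they induce an
isomorphism
\[
\bigotimes_\sigma\,(A\otimes_{L,\sigma}K^\alg)\ \cong\ W(A)\otimes_KK^\alg,
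\leqno{(*)}
\]
the outer tensor product being over $K^\alg$. Each factor is a field because $A/L$
is regular, so both sides are domains. Consequently $E=\Frac W(A)$ is a regular
differential field extension of $K$. It has the following properties.
\begin{enumerate}[(W1)]
\item The unit is a differential $L$-embedding of $A$ into $E\otimes_KL=EL$.
\item The differential fields $A_\sigma=j_\sigma(A)K^\alg$ are algebraically
independent over $K^\alg$ and their compositum is $EK^\alg$. For $g\in\Gal(E)$ we
have $gA_\sigma=A_{g\sigma}$. This follows from $(*)$ and from
$g\circ j_\sigma=j_{g\sigma}$.
\item Suppose $A=L(Y)(T)$, where $Y$ is a smooth geometrically integral affine
$L$-variety and $T$ is a countable set of indeterminates. Let $X$ be the Weil
restriction of $Y$ to $K$. It is smooth and geometrically integral, since over
$K^\alg$ it is the product of the conjugates of $Y$. Then $E=K(X)(T')$ for a
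countable set $T'$ of indeterminates. Indeed, $W(L[Y][T])=K[X][T']$, and by $(*)$
its map to $W(A)$ becomes a localisation after tensoring with $K^\alg$.
\end{enumerate}
\end{Setup}

\section{A Family of Equations with Independent Solutions}\label{special}

\noindent
We now introduce the equations that will remain without new solutions. Only the
derivation $\delta=\delta_1$ is involved. A field with this one derivation is called
a $\delta$-field.

\begin{Definition}
For a nonzero element $u$ of a $\delta$-field put
\[
\Lambda(u)=\delta u+\frac{\delta u}{u}.
\]
We call $u$ \textbf{special} if $\delta u\neq0$ and $\delta^n\Lambda(u)=0$ for some
$n\geq1$.
\end{Definition}

Note that $\delta u\neq 0$ if and only if $\Lambda(u)\neq0$, and that being special
does not depend on the ambient $\delta$-field. We use two standard properties of
K\"ahler differentials.

\begin{Fact}\label{ax}
\textup{\cite{Ax71}}
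Let $k\subseteq U$ be fields with $k$ algebraically closed.
\begin{enumerate}[(i)]
\item If $c_i\in k$, $u_i\in U^\times$, $v\in U$ and
$\sum_i c_i\,du_i/u_i+dv=0$ in $\Omega_{U/k}$, then $dv=0$.
\item If $\delta$ is a derivation of $U$ with $\delta k\subseteq k$, there is an
additive map $D$ on $\Omega_{U/k}$ with $D(a\,db)=\delta a\,db+a\,d(\delta b)$.
\end{enumerate}
\end{Fact}

For the solutions of $\Lambda(u)=1$ the following independence is due to Rosenlicht
\cite{Ros74}, and we use his method.

\begin{Proposition}\label{independent}
Let $U$ be an algebraically closed $\delta$-field with field of constants $C$, and
let $t\in U$ satisfy $\delta t=1$. Then distinct special elements of $U$ are
algebraically independent over $C(t)$.

In particular, distinct special elements of any $\delta$-field are algebraically
independent over $\Q$.
\end{Proposition}

\begin{proof}
Let $k=C(t)^\alg$. The elements of $U$ killed by a power of $\delta$ are those of
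$C[t]$, so $\Lambda(u)\in C[t]$ for every special $u$.

\Claim{1} No special element lies in $k$.
\ClaimProof Suppose $u\in k$ is special and write $\Lambda(u)=\delta q$ with
$q\in C[t]$. In $\Omega_{k/C}$ we have $da=\delta a\,dt$ for all $a\in k$. Hence
$du/u+d(u-q)=0$. By \ref{ax}(i), $d(u-q)=0$. So $du=0$, which contradicts
$\delta u\neq0$.
\ClaimEnd

Suppose that $u_1,\dots,u_r$ are distinct, special and algebraically dependent over
$k$, with $r$ minimal. By Claim 1, $r\geq2$. In $\Omega_{U/k}$ the forms
$du_1,\dots,du_r$ are linearly dependent, while any $r-1$ of them are independent.
So they satisfy a linear relation that is unique up to a scalar, and all its
coefficients are nonzero. The same is true for their nonzero multiples
$\omega_i=du_i+du_i/u_i$. Write $\sum_ic_i\omega_i=0$ with $c_i\in U^\times$ and
$c_1=1$.

\Claim{2} All $c_i$ lie in $C$.
\ClaimProof We have $D\omega_i=d\Lambda(u_i)=0$. Applying $D$ to the relation gives
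$\sum_{i\geq2}(\delta c_i)\,\omega_i=0$, and $\omega_2,\dots,\omega_r$ are linearly
independent.
\ClaimEnd

Thus $\sum_ic_i\,du_i/u_i+d(\sum_ic_iu_i)=0$, and \ref{ax}(i) gives
\[
\sum_ic_i\,du_i=0\qquad\text{and}\qquad\sum_i\frac{c_i}{u_i}\,du_i=0.
\]
These two relations must be proportional. Hence $u_1=u_2$, a contradiction.

The last assertion follows because every $\delta$-field is contained in some $U$ as
above.
\end{proof}

Next we locate the special elements that are algebraic over an independent
compositum. In model theoretic terms this is geometric triviality.

\begin{Lemma}\label{trivial}
Let $k$ be an algebraically closed $\delta$-field. Let $A_1,\dots,A_r$ be
$\delta$-subfields of a common $\delta$-field that contain $k$ and are algebraically
independent over $k$. Then every special element of $(A_1\cdots A_r)^\alg$ is
algebraic over one of the $A_i$.
\end{Lemma}

\begin{proof}
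By induction it suffices to treat two fields $A$ and $B$. As $k$ is algebraically
closed, $AB=\Frac(A\otimes_kB)$. Let $u\in(AB)^\alg$ be special. Choose finite
tuples $a$ from $A$ and $b$ from $B$ such that $u$ is algebraic over $\Q(a,b)$. Let
$\ell$ be their total length and let $N>\ell$.

Form the tensor product over $k$ of $N$ copies $A^{(i)}$ of $A$ and $N$ copies
$B^{(j)}$ of $B$. It is a domain with a natural derivation; let $U$ be the algebraic
closure of its fraction field. For each pair $(i,j)$ extend the isomorphism
$AB\to A^{(i)}B^{(j)}$ to an embedding $(AB)^\alg\to U$, and let $u_{ij}$ be the
image of $u$. The $N^2$ elements $u_{ij}$ are special. They are algebraic over the
field generated by the copies of $a$ and $b$, whose transcendence degree is at most
$N\ell<N^2$. By \ref{independent}, $u_{ij}=u_{i'j'}$ for some $(i,j)\neq(i',j')$.

Suppose $i\neq i'$. Then $u_{ij}$ is algebraic over both $A^{(i)}B^{(j)}$ and
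$A^{(i')}B^{(j)}B^{(j')}$, and these two fields are algebraically independent over
$B^{(j)}$. So $u_{ij}$ is algebraic over $B^{(j)}$, which means that $u$ is
algebraic over $B$. If $j\neq j'$, the symmetric argument shows that $u$ is
algebraic over $A$.
\end{proof}

\begin{Corollary}\label{nonew}
Let $K$ be a differential field.
\begin{enumerate}[(i)]
\item If $c$ is a tuple of constants that is algebraically independent over $K$,
then every special element of $K(c)^\alg$ lies in $K^\alg$.
\item Let $L$ and $E$ be as in \ref{weil}, and let $H$ be a subgroup of $\Gal(E)$
that has no fixed point in $\Hom_K(L,K^\alg)$. Then every special element of
$E^\alg$ fixed by $H$ lies in $K^\alg$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Apply \ref{trivial} to $K^\alg$ and $\Q^\alg(c)$ over $\Q^\alg$. The algebraic
closure of the second field consists of constants, so it has no special element.

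(ii) Let $u$ be such an element. By (W2) and \ref{trivial}, $u\in A_\sigma^\alg$ for
some $\sigma$. Take $g\in H$ with $g\sigma\neq\sigma$. Then
$u=gu\in A_{g\sigma}^\alg$, and $A_\sigma^\alg\cap A_{g\sigma}^\alg=K^\alg$ by (W2).
\end{proof}

\begin{Lemma}\label{many}
In a differentially large field $M$, the equation $\Lambda(u)=1$ has infinitely many
solutions.
\end{Lemma}

\begin{proof}
Extend the derivations to the rational function field $M(x)$ by $\delta_1x=x/(1+x)$
and $\delta_jx=0$ for $j\geq2$. They commute, because their commutators vanish on
$M$ and on $x$. As an infinite field, $M$ is e.c.\ in $M(x)$, hence it is also e.c.\
as a differential field. Now $\Lambda(x)=1$, and $x$ differs from any finitely many
given elements of $M$.
\end{proof}

\section{Prescribing the Differentially Large Extensions}\label{construction}

\noindent
Both Theorem A and Theorem B will be read off from the following result. Its second
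assertion gives exact control over the special elements.

\begin{Theorem}\label{main}
Let $F$ be a large field and let $K_0$ be a subfield, equipped with $m$ commuting
derivations, such that $\trdeg(F/K_0)=|F|$. Let $\CL$ be a set of finite extensions
of $F$. Then the derivations extend to commuting derivations of $F$ such that the
following hold for every algebraic extension $M$ of $F$.
\begin{enumerate}[(i)]
\item If some member of $\CL$ embeds into $M$ over $F$, then $M$ is differentially
large.
\item Otherwise, every special element of $M$ is algebraic over $K_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We work inside $F^\alg$ and may assume that the members of $\CL$ are subfields of
it. We may also assume that $K_0$ is relatively algebraically closed in $F$. Let
$\kappa=|F|$.

A \textit{task} is a pair $(L,\Sigma)$, where $L\in\CL$ and $\Sigma$ is a finite
system of differential polynomial equations with coefficients in $L$. Such a system
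is a formal expression and makes sense before any derivation of $L$ has been chosen.
There are at most $\kappa$ tasks. List them, with repetitions if necessary, as
$(L_\alpha,\Sigma_\alpha)_{\alpha<\kappa}$, and list the elements of $F$ as
$(b_\alpha)_{\alpha<\kappa}$. If $\CL$ is empty, everything concerning tasks is to
be omitted below.

We build a chain $(K_\alpha)_{\alpha<\kappa}$ of differential fields, each a
relatively algebraically closed subfield of $F$, such that
\[
\trdeg(F/K_\alpha)\text{ is infinite}\quad\text{and}\quad
\trdeg(K_{\alpha+1}/K_\alpha)\leq\aleph_0 .
\]
At a limit ordinal $\alpha<\kappa$ we take the union. In that case
$\trdeg(K_\alpha/K_0)\leq|\alpha|<\kappa$, so $\trdeg(F/K_\alpha)=\kappa$. Now
suppose $K_\alpha$ is given. Write $(L,\Sigma)=(L_\alpha,\Sigma_\alpha)$ and
$L=F(\gamma)$.

\smallskip\noindent
\textit{Step 1: Adjoining the coefficients.}
Choose a finite subset of $F$ that contains $b_\alpha$, the coefficients of the
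minimal polynomial of $\gamma$ over $F$, and the coordinates of the coefficients of
$\Sigma$ in the basis of powers of $\gamma$. Let $K'$ be the relative algebraic
closure in $F$ of the field generated by this set over $K_\alpha$. Extend the
derivations to $K'$ by letting them vanish on a transcendence basis of $K'$ over
$K_\alpha$; they still commute.

Put $L'=K'(\gamma)$. Then $\Sigma$ has coefficients in $L'$, and
$L=L'\otimes_{K'}F$. Since $F/K'$ is regular, so is $L/L'$.

\smallskip\noindent
\textit{Step 2: Adjoining a point of the Weil descent.}
Call the stage $\alpha$ \textit{viable} if $\Sigma$ has a solution in a differential
field extension $A$ of $L'$ of the form $A=L'(Y)(T)$, where $T$ is a countable set
of indeterminates and $Y$ is a smooth geometrically integral affine $L'$-variety
with $Y(L)\neq\emptyset$. If the stage is not viable, put $K_{\alpha+1}=K'$.

If it is viable, choose such an $A$ and apply \ref{weil} to $L'/K'$. By (W3) we
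obtain a differential field $E=K'(X)(T')$, and
\[
X(F)=Y(L'\otimes_{K'}F)=Y(L)\neq\emptyset .
\]
By \ref{embed}, $K'(X)$ embeds into $F$ over $K'$. The transcendence degree of $F$
over the image is infinite. So the embedding extends to $E$, by sending $T'$ into a
transcendence basis in such a way that infinitely many elements of the basis are
left over. Identify $E$ with its image and let $K_{\alpha+1}$ be its relative
algebraic closure in $F$. By (W1), $\Sigma$ has a solution in
$EL'\subseteq K_{\alpha+1}(\gamma)$.

\smallskip
The union of the chain is $F$, which thereby becomes a differential field.

\Claim{1} Every $L\in\CL$ is differentially large.
\ClaimProof The field $L$ is large by \ref{facts}(i). Let $N$ be a differential
field extension in which $L$ is e.c.\ as a field. Inequations can be replaced by
equations in further unknowns. So it suffices to show that a finite system $\Sigma$
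of equations over $L$ with a solution $a$ in $N$ has a solution in $L$.

Take $\alpha$ with $(L,\Sigma)=(L_\alpha,\Sigma_\alpha)$ and use the notation of
that stage. Let $A$ be the differential subfield of $N$ generated by $a$ over $L'$.
Now $L'$ is relatively algebraically closed in $L$, and $L$ is so in $N$. Hence
$A/L'$ is regular. By \ref{facts}(iii), $A=L'(Y)(T)$ for a countable set $T$ of
indeterminates and a geometrically integral affine variety $Y$, which we may take to
be smooth. The inclusion $L'(Y)\subseteq N$ is a point of $Y(N)$. Since $L$ is e.c.\
in $N$ as a field, $Y(L)\neq\emptyset$. So the stage was viable, and $\Sigma$ has a
solution in $K_{\alpha+1}(\gamma)\subseteq L$.
\ClaimEnd

Assertion (i) follows from Claim 1 and \ref{facts}(ii). For (ii), let
$M\subseteq F^\alg$ be an extension of $F$ into which no member of $\CL$ embeds.

\Claim{2} If $u\in M\cap K_{\alpha+1}^\alg$ is special, then $u\in K_\alpha^\alg$.
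\ClaimProof We first show that $u\in(K')^\alg$. This is clear if the stage is not
viable. Otherwise $u\in E^\alg$, and $u$ is fixed by the image $H$ of $\Gal(M)$ in
$\Gal(E)$. The elements of $\Hom_{K'}(L',(K')^\alg)$ correspond to the roots of the
minimal polynomial of $\gamma$ over $F$. A root fixed by $H$ would lie in $M$ and
would give an $F$-embedding of $L$ into $M$. So $H$ has no fixed point, and
$u\in(K')^\alg$ by \ref{nonew}(ii). Then $u\in K_\alpha^\alg$ by \ref{nonew}(i).
\ClaimEnd

Let $u\in M$ be special, and let $\beta$ be least with $u\in K_\beta^\alg$. Then
$\beta$ is not a limit ordinal, and by Claim 2 it is not a successor. Hence
$\beta=0$, which proves (ii).
\end{proof}

\begin{Corollary}\label{patterns}
Let $F$ be a large field of infinite transcendence degree and let $\CL$ be a set of
finite extensions of $F$. There are $m$ commuting derivations of $F$ such that an
algebraic extension $M$ of $F$ is differentially large if and only if some member of
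$\CL$ embeds into $M$ over $F$.
\end{Corollary}

\begin{proof}
We have $\trdeg(F/\Q)=|F|$, so \ref{main} applies with $K_0=\Q$. There is no special
element in $\Q^\alg$. Hence in case (ii) of \ref{main} the equation $\Lambda(u)=1$
has no solution in $M$, and $M$ is not differentially large by \ref{many}.
\end{proof}

\begin{Remark}\label{necessary}
By \ref{many} and \ref{independent}, a differentially large field has infinite
transcendence degree. So if $\trdeg(F/\Q)$ is finite, no algebraic extension of $F$
is differentially large, whatever the derivations. Together with \ref{facts}(ii) and
\ref{patterns}, this determines, for every large field $F$, which classes occur as
the class of its differentially large finite extensions.
\end{Remark}

\section{Real Forms of Differentially Closed Fields}\label{real}

\noindent
We now use the freedom in the choice of $K_0$ to store information in $F$. None of
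it survives in a proper algebraic extension. As before, $\delta=\delta_1$.

\begin{Theorem}\label{coding}
Let $F$ be a large field and let $F_0$ be a subfield with $\trdeg(F/F_0)=|F|$. Let
$P$ be any set of nonzero polynomials in one variable over $F_0$. There are $m$
commuting derivations of $F$ that vanish on $F_0$, and an element $t\in F$ with
$\delta t=1$, such that
\begin{enumerate}[(i)]
\item every proper algebraic extension of $F$ is differentially large, but $F$ is
not;
\item for a nonzero polynomial $q$ over the $\delta$-constants of $F$, the equation
\[
(1+x)\,\delta x=q(t)\,x
\]
has a nonzero solution in $F$ if and only if $q\in P$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $|P|\leq|F|$, we can choose elements $t$ and $u_p$ $(p\in P)$ of $F$ that are
algebraically independent over $F_0$ and such that $K_0=F_0(t,u_p:p\in P)$ satisfies
$\trdeg(F/K_0)=|F|$. Let $\delta_2,\dots,\delta_m$ vanish on $K_0$. Let $\delta$
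vanish on $F_0$ and put
\[
\delta t=1,\qquad \delta u_p=\frac{p(t)\,u_p}{1+u_p}.
\]
Then $u_p$ is special with $\Lambda(u_p)=p(t)$. By \ref{independent} there is no
other special element in $K_0^\alg$, because it would be algebraic over
$F_0(t,u_p:p\in P)$.

Apply \ref{main}, with $\CL$ the set of all proper finite extensions of $F$ in
$F^\alg$. Every proper algebraic extension of $F$ is then differentially large, and
the special elements of $F$ are exactly the $u_p$. So $\Lambda(u)=1$ has at most one
solution in $F$, and (i) follows from \ref{many}.

A nonzero solution $x$ of the equation in (ii) satisfies $\Lambda(x)=q(t)$. As $t$
is transcendental over the $\delta$-constants, $q(t)\neq0$. So $x$ is special. Hence
$x=u_p$ for some $p\in P$, and $q=p$. The converse is clear.
\end{proof}

By the Artin--Schreier theorem, the real forms are the real closed differential
fields $K$ for which $K(i)$ is differentially closed. They form an elementary class,
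because $K(i)$ is interpreted in $K$. Let $\mathrm{RF}_m$ be its theory.

\begin{Corollary}\label{realforms}\
\begin{enumerate}[(i)]
\item There are $2^{\aleph_0}$ real forms with underlying field $\R$ and pairwise
distinct existential theories, none of which is a closed ordered differential field.
\item There is a real form with underlying field $\R$ in which $\Z$ is existentially
definable without parameters. Solvability of systems of differential polynomial
equations with integer coefficients is undecidable in this field.
\item The theory $\mathrm{RF}_m$ is undecidable.
\item Every structure in a countable relational language has a copy in some real
form whose universe and relations are existentially definable with one parameter.
\end{enumerate}
\end{Corollary}

\begin{proof}
For $S\subseteq\Q^\times$ apply \ref{coding} with $F=\R$, $F_0=\Q$ and $P=S$, viewed
as a set of constant polynomials. By \ref{facts}(ii) the resulting differential
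field $\R_S$ is a real form. It is not differentially large, hence not a closed
ordered differential field. In $\R_S$ the formula
\[
\delta c=0\ \wedge\ \exists x\,\exists y\,\bigl(xy=1\wedge(1+x)\,\delta x=cx\bigr)
\]
defines $S\cup\{0\}$; for $c=0$ take $x=1$. This proves (i).

For (ii) take $S=\Z\setminus\{0\}$ and use the unsolvability of Hilbert's tenth
problem. The same example shows that $\mathrm{RF}_m$ is consistent with an
interpretation of Robinson arithmetic, which is finitely axiomatised and essentially
undecidable. This gives (iii).

For (iv), take the universe of the structure to be a subset of a real closed field
$F_0$, and choose a real closed extension $F$ with $\trdeg(F/F_0)=|F|$. List the
universe and the relations as $R_0,R_1,\dots$, where $R_k$ has arity $r_k$. Choose
pairwise distinct integers $n_k\geq r_k$. Let $P$ consist of the polynomials
\[
z^{n_k}+c_{r_k}z^{r_k-1}+\dots+c_2z+c_1\qquad
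\text{with }(c_1,\dots,c_{r_k})\in R_k .
\]
Then \ref{coding}(ii) gives an existential definition of each $R_k$ with the
parameter $t$.
\end{proof}

\section{Difference Large Fields}\label{diffsection}

\noindent
Finally we turn to endomorphisms. Here the question of going up disappears, because
there are no proper algebraic extensions. We use the definition in
\cite[\S2.3]{Moh23}; the case of one endomorphism is from \cite{Cou19}.

\begin{Definition}
A field $K$ with endomorphisms $\sigma_1,\dots,\sigma_t$ is \textbf{difference
large} if it is large and has the following property. Let $X$ and
$Y\subseteq X\times X^{\sigma_1}\times\dots\times X^{\sigma_t}$ be irreducible
affine $K$-varieties such that $Y$ projects dominantly to each factor and has a
smooth $K$-point. Then the points of $Y$ of the form
$(a,\sigma_1a,\dots,\sigma_ta)$ with $a\in X(K)$ are Zariski dense in $Y$.
\end{Definition}

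\begin{Theorem}\label{difference}
If $t\geq1$, then every difference large field $K$ is algebraically closed.
\end{Theorem}

\begin{proof}
Let $L\subseteq K^\alg$ be an extension of $K$ of finite degree $n$. As $K$ is
infinite, $L$ has a basis $e_1,\dots,e_n$ over $K$ whose elements have pairwise
distinct traces. Identify $X=\A^n$ with the space of monic polynomials of degree $n$
in a variable $z$. Define $K$-morphisms $p,q:\A^n\to X$ by
\[
p(w)=\prod_{i=1}^n(z-w_i),\qquad
q(w)=\prod_{\tau\in\Hom_K(L,K^\alg)}\Bigl(z-\sum_{i=1}^nw_i\,\tau e_i\Bigr).
\]
Thus $q$ is the characteristic polynomial map on the Weil restriction of $\A^1_L$.
Both maps are dominant, since the matrix $(\tau e_i)$ is invertible. Let
$Y\subseteq X^{t+1}$ be the closure of the image of $\varphi=(p,q,\dots,q)$.

\par\smallskip\noindent\underline{Claim.}\ The morphism $\varphi:\A^n\to Y$ is
birational.
\ClaimProof The extension $K(w)/K(p(w))$ is Galois with group $S_n$. So we must show
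that a permutation $s$ of the variables that fixes $q$ is trivial. Comparing linear
factors, we find $\tau$ with $\sum_iw_{s(i)}e_i=\sum_iw_i\,\tau e_i$. Hence
$e_i=\tau e_{s(i)}$ for all $i$. Conjugate elements of $L$ have the same trace, so
$s(i)=i$.
\ClaimEnd

In particular $Y$ has a smooth $K$-point. Consider the dense open subset of $Y$ on
which $\varphi^{-1}$ is defined and on which the polynomial in the second factor has
nonzero discriminant. By difference largeness it contains a point
$(a,\sigma_1a,\dots,\sigma_ta)$ with $a\in X(K)$. This point equals $\varphi(w)$ for
some $w\in K^n$, and therefore
\[
q(w)=\sigma_1(p(w))=\prod_{i=1}^n(z-\sigma_1w_i).
\]
Now $q(w)$ is the characteristic polynomial of an element of $L$, hence a power of
an irreducible polynomial over $K$. It has no repeated root, so it is irreducible.
As it splits over $K$, we conclude that $n=1$.
\end{proof}

For an algebraically closed field with automorphisms $\sigma_1,\dots,\sigma_t$, the
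defining property above is the geometric axiom scheme of $\mathrm{ACFA}_{0,t}$.
Hence the difference large fields with $t\geq1$ automorphisms are exactly the models
of that theory.

\end{document}
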